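\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\bK}{\mathbb K}
\newcommand{\bM}{\mathbb M}
\newcommand{\bH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\D}{\mathsf D_{\bK}}
\newcommand{\oD}{\overline{\mathsf D}_{\bK}}
\newcommand{\sD}{\mathscr D}
\newcommand{\HK}{\mathsf{H\hspace{-0.22em}K}}
\newcommand{\Ll}{L^{\mathrm{lam}}}
\newcommand{\one}{\mathbf 1}
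\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\title{Optimal transport in competition with nonlinear reaction:\\
dissipation distances and the range of the cone formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We determine the dissipation distance of an Onsager operator for $I$ diffusing
and reacting species in a convex domain of $\R^d$, without assuming linearity,
concavity, or any growth bound for the mobilities. For $I\le d$ it is always
given by a Hamilton--Jacobi formula. This range is optimal, but the formula
also holds for every mass-action network, whatever $I$ and $d$.

For $I\le d$, and for all $I$ under standard diffusion, we then find all
operators that induce a distance given by optimal transport on the cone. They
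include nonlinear operators whose distance is exactly the
Hellinger--Kantorovich distance. For mass-action kinetics one obtains a
distance if and only if all reactions have order one.
\end{abstract}

\section{Introduction}

The variational scheme of \cite{JKO98} identified the Fokker--Planck equation
as a gradient flow for the Kantorovich--Wasserstein distance $\mathsf W$, and
this observation grew into the metric theory of \cite{AGS05}.
Reaction-diffusion systems with detailed balance are gradient systems as well,
see \cite{Mie11,LM13}. For concentrations $c=(c_1,\dots,c_I)$ on
$\Omega\subset\R^d$ their Onsager operators have the form
\begin{equation}\label{eq:K}
 \bK(c)\xi=-\dv\big(\bM(c)\nabla\xi\big)+\bH(c)\xi .
\end{equation}
Minimizing the associated action over curves, as in \cite{BB00}, defines the
dissipation distance $\D$. Before metric methods can be applied, one has to
know what this distance is.

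Liero, Mielke, and Savar\'e \cite{LMS16} introduced their study with this
question and answered it for one species and the linear mobilities
$\bM(c)=\alpha c$, $\bH(c)=\beta c$. Their main theorem states that $\D$ is a
distance, the Hellinger--Kantorovich distance $\HK_{\alpha,\beta}$, and that it
is an optimal transport cost on the cone over $\Omega$. In terms of the masses
$a,b$ (the squared radii on the cone), this reads
\begin{equation}\label{eq:cone}
 \tfrac12\D(\mu_0,\mu_1)^2=\inf\Big\{\int\mathsf c(x,a,y,b)\dd\gamma\ \Big|\
 \int a\,\delta_x\dd\gamma=\mu_0,\ \int b\,\delta_y\dd\gamma=\mu_1\Big\},
\end{equation}
with $2\mathsf c=a+b-2\sqrt{ab}\cos(\min\{|x{-}y|,\pi\})$ for
$(\alpha,\beta)=(1,4)$. The distance was found independently in
\cite{KMV16,CPSV18}. The theorem has since been extended to general base spaces
\cite{LMS18}, to convex actions that are homogeneous in the mass \cite{CPSV18},
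and to a general superposition principle \cite{AS26}. All these results
concern one species and a mobility proportional to the density.

For nonlinear mobilities the existing theory rests on concavity, which makes
the action convex; see \cite{DNS09,LiMa10,CCN13} for one species and
\cite{ZM15,CGN25} for systems. In \cite{CGN25} the dynamic distance of a class
of systems is bounded above by a lifted one, and a two-species example shows
that the two can differ. For non-concave mobilities, the closest result we know
is \cite[Prop.\,A.1]{GJL23}: the pure transport distance vanishes identically
for the superlinear mobility $u^n$. However, the operators of chemical kinetics
are not concave as soon as one reaction is bimolecular.

In this paper the mobilities are merely continuous. We put
\begin{equation}\label{eq:Phi}
 \cH(c;\xi,p)=\tfrac12\,p{:}\bM(c)p+\tfrac12\,\xi{\cdot}\bH(c)\xi,\qquad
 \Phi(q,\xi,p)=\sup_{c>0}\big(q{\cdot}c+\cH(c;\xi,p)\big).
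\end{equation}
Our first result, Theorem \ref{th:dual}, is the formula
\begin{equation}\label{eq:dualIntro}
 \tfrac12\D(c_0,c_1)^2=\sup_\xi\Big\{\int_\Omega\big(\xi(1){\cdot}c_1-\xi(0){\cdot}c_0\big)\dd x
 -\int_0^1\!\!\int_\Omega\Phi(\partial_t\xi,\xi,\nabla\xi)\dd x\dd t\Big\}.
\end{equation}
It holds for \emph{every} operator \eqref{eq:K} if and only if $I\le d$. In
particular, it covers all scalar equations. It says that $\D$ sees only the
concave envelope of $\cH$ in $c$. The proof in Section \ref{se:dual} combines
convex duality with laminates in space-time. The lamination technique comes
from the relaxation theory of variational problems, see \cite{KS86,FM99}. The
restriction $I\le d$ expresses that $I$ vectors $(c_i,J_i)\in\R^{1+d}$ always
lie in a common hyperplane.

Our second result, Theorem \ref{th:cone}, gives the range of validity of the
theorem of \cite{LMS16}. Let $I\le d$, or let $I$ be arbitrary and
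$\bM(c)=\mathrm{diag}(\alpha_ic_i)$. Then $\D$ separates points and satisfies
\eqref{eq:cone} for \emph{some} cost $\mathsf c$ if and only if
\[
 \cH(c;\xi,p)\le\sum_{i=1}^Ic_i\,h_i(\xi_i,p_i)\quad\text{for all }c,\xi,p,
\]
where $h_i$ is the dissipation per unit mass of the pure species $i$ at
infinite concentration. This is proved in Section \ref{se:cone}.

Section \ref{se:ex} contains the applications. In Section \ref{ss:scalar} we
list all scalar operators with $\D=\HK_{\alpha,\beta}$. For instance,
$\bK(u)\xi=-\dv(u\nabla\xi)+\frac{4u^2}{1+u}\xi$ induces exactly $\HK_{1,4}$.
In Section \ref{ss:mass} we show that \eqref{eq:dualIntro} holds for all
mass-action networks and that reactions of order two or higher cost nothing.
Finally, Section \ref{ss:fail} shows that \eqref{eq:dualIntro} can fail
whenever $I>d$.

Two questions are not settled here. For $I>d$ and general cross-diffusion we
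prove that the above inequality is necessary, under linear growth, but not that
it is sufficient. Moreover, when $\D$ does not separate points, we give
examples of static formulas but no classification.

\section{Dissipation distances for reaction-diffusion systems}

\subsection{Onsager operators and admissible curves}

Let $\Omega\subset\R^d$ be compact and convex with nonempty interior. We set
$Q=[0,1]\times\Omega$, $P={]0,\infty[}^I$, $\one=(1,\dots,1)$, and
$|c|_1=\sum_i|c_i|$. Throughout, $\bM$ and $\bH$ are continuous on $P$ and
symmetric, $\bM(c)$ is positive definite on $\R^{I\times d}$, and $\bH(c)$ is
positive semidefinite with a range $S\subset\R^I$ that does not depend on $c$.
For chemical reactions $S$ is the stoichiometric subspace. We speak of
\emph{standard diffusion} if $(\bM(c)p)_i=\alpha_ic_ip_i$ with $\alpha_i>0$,
where $p_i\in\R^d$ is the $i$th row of $p$. We speak of \emph{linear growth} if
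$|\bM(c)|+|\bH(c)|\le C(1{+}|c|_1)$ on $P$.

On the open convex subset $\cU=P\times\R^{I\times d}\times S$ of
$E=\R^I\times\R^{I\times d}\times S$ we have the continuous action density
\[
 L(c,J,s)=\tfrac12\,J{:}\bM(c)^{-1}J+\tfrac12\,s{\cdot}\bH(c)^{-1}s,
\]
where $\bH(c)$ is inverted on $S$. Given $c_0,c_1\in\mathrm C(\Omega;P)$, we
call $U=(c,J,s)\in\mathrm C(Q;\cU)$ \emph{admissible} if it solves
$\partial_tc+\dv J=s$ with these end points and no flux through
$\partial\Omega$, that is,
\begin{equation}\label{eq:CE}
 \int_Q\big(c{\cdot}\partial_t\xi+J{:}\nabla\xi+s{\cdot}\xi\big)
 =\langle\xi(1),c_1\rangle-\langle\xi(0),c_0\rangle
 \quad\text{for all }\xi\in\mathrm C^1(Q;\R^I).
\end{equation}
Following \cite[Sect.\,2.2]{LMS16}, we define
\[
 \D(c_0,c_1)^2=\inf\Big\{2\int_QL(U)\ \Big|\ U\text{ admissible}\Big\}\in[0,\infty].
\]
The triangle inequality follows by concatenation, after a change of time that
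makes $J$ and $s$ vanish at the junction.

We will use Bogovskii's operator \cite[Sect.\,III.3]{Gal11}. It is a linear
right inverse of the divergence on functions of mean zero, it is bounded from
$\mathrm L^r(\Omega)$ to $\mathrm W^{1,r}_0$ for $1<r<\infty$, and it preserves
$\mathrm C^\infty_c(\inte\Omega)$. Taking $r>d$ and interpolating $c$ linearly,
we see that admissible curves exist if and only if
$\int_\Omega(c_1{-}c_0)\in S$.

Let $\cM(\Omega)$ be the set of finite nonnegative Borel measures with the weak
topology. We denote by $\oD$ the lower semicontinuous envelope of $\D$ on
$\cM(\Omega)^I\times\cM(\Omega)^I$.

\subsection{The Hamilton--Jacobi functional}

The function $\Phi$ from \eqref{eq:Phi} is convex and lower semicontinuous with
values in $[0,\infty]$. It depends on $\xi$ only through the orthogonal
projection $\Pi_S\xi$. Let $G$ be the convex envelope of $L$ on $\cU$, which is
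finite and hence continuous. Then $\Phi$ is the Legendre transform of both $L$
and $G$:
\begin{equation}\label{eq:Leg}
 \Phi(q,\xi,p)=\sup_{(c,J,s)\in\cU}\big(q{\cdot}c+p{:}J+\xi{\cdot}s-G(c,J,s)\big).
\end{equation}
For $\mu_0,\mu_1\in\cM(\Omega)^I$ we define the convex and lower semicontinuous
functional
\[
 \sD(\mu_0,\mu_1)=\sup_{\xi\in\mathrm C^1(Q;\R^I)}\Big\{\langle\xi(1),\mu_1\rangle
 -\langle\xi(0),\mu_0\rangle-\int_Q\Phi(\partial_t\xi,\xi,\nabla\xi)\Big\}.
\]
From \eqref{eq:CE} and \eqref{eq:Leg} we obtain, for every admissible $U$,
\begin{equation}\label{eq:weak}
 \sD(c_0,c_1)\le\int_QG(U)\le\int_QL(U),\qquad\text{hence}\quad
 \sD\le\tfrac12\oD^2 .
\end{equation}

\begin{theorem}[Dual formula]\label{th:dual}
Assume one of the following conditions.
\begin{itemize}
\item[\rm(A)] $I\le d$.
\item[\rm(B)] $\bM$ is concave, and $\bH=\bH_0+\bH_1$ with $\bH_0,\bH_1\ge0$
and $\bH_0$ concave. The range of $\bH_1(c)$ lies in a fixed subspace $F$, and
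$\bH_1(c^n)\ge\omega_n(1{+}|c^n|_1)\Pi_F$ for some sequences $c^n\in P$ and
$\omega_n\to\infty$.
\end{itemize}
Then $\frac12\D^2=\sD$ for all continuous positive densities, and
$\frac12\oD^2=\sD$ for all measures.

Conversely, for every pair $I>d$ there is an operator with standard diffusion
and bounded $\bH$ such that $\frac12\D(c_0,c_1)^2>\sD(c_0,c_1)$ for some smooth
positive $c_0,c_1$.
\end{theorem}

Concavity is meant in the sense of quadratic forms, and $F=\{0\}$ is allowed.
The proof shows that the value of $\D$ is already reached by smooth, compactly
supported perturbations of any one admissible curve. So the smoothness class
chosen in the definition plays no role.

\subsection{Lifts to the cone}

For systems, a point of the cone carries a vector of masses.

\begin{definition}
We say that $\D$ has a \emph{cone representation} if there is a Borel function
$\mathsf c:(\Omega\times{[0,\infty[}^I)^2\to[0,\infty]$ such that $\oD$
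satisfies \eqref{eq:cone} for all $\mu_0,\mu_1\in\cM(\Omega)^I$. Here $\gamma$
ranges over the finite nonnegative measures on
$(\Omega\times{[0,\infty[}^I)^2$.
\end{definition}

For $\zeta=(\xi,p)$ we write $\zeta_i=(\xi_i,p_i)$, and $P_i\zeta$ denotes
$\zeta$ with all other rows set to zero. With the unit vectors $e_i\in\R^I$ we
define
\begin{equation}\label{eq:gi}
 g_i(\zeta)=\limsup_{|c|_1\to\infty,\ c/|c|_1\to e_i}\frac{\cH(c;\zeta)}{|c|_1},
 \qquad h_i(\zeta_i)=g_i(P_i\zeta).
\end{equation}
Under linear growth $\sqrt{g_i}$ is a seminorm. The \emph{decoupling condition}
is
\begin{equation}\label{eq:DC}
 \text{all $h_i$ are finite,\quad and}\quad
 \cH(c;\zeta)\le\sum_{i=1}^Ic_i\,h_i(\zeta_i)\ \text{ for all }c\in P\text{ and }\zeta.
\end{equation}
It implies linear growth. For $h:\R\times\R^d\to[0,\infty[$ and scalar measures
we set
\[
 \sD_h(\mu_0,\mu_1)=\sup\big\{\langle\xi(1),\mu_1\rangle-\langle\xi(0),\mu_0\rangle
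 \ \big|\ \xi\in\mathrm C^1(Q),\ \partial_t\xi+h(\xi,\nabla\xi)\le0\big\}.
\]

\begin{theorem}[Range of the cone formula]\label{th:cone}\
\begin{itemize}
\item[\rm(i)] If $\bK$ has linear growth and $\D$ has a cone representation,
then \eqref{eq:DC} holds.
\item[\rm(ii)] Assume {\rm(A)}, {\rm(B)}, or standard diffusion. Then $\D$
separates points and has a cone representation if and only if \eqref{eq:DC}
holds. In this case
\begin{equation}\label{eq:sum}
 \tfrac12\D^2=\sD\ \text{ on densities},\qquad
 \tfrac12\oD(\mu_0,\mu_1)^2=\sum_{i=1}^I\sD_{h_i}(\mu_{0,i},\mu_{1,i}),
\end{equation}
and the infimum in \eqref{eq:cone} is attained for the cost
$\mathsf c=\frac12\oD(a\delta_x,b\delta_y)^2$.
\item[\rm(iii)] If $h(\xi,p)=\frac12(\alpha|p|^2+\beta\xi^2)$ with $\alpha>0$
and $\beta\ge0$, then $\sD_h=\frac12\HK_{\alpha,\beta}^2$, where
$\HK_{\alpha,0}=\mathsf W/\sqrt\alpha$.
\end{itemize}
\end{theorem}

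Here $\mathsf W(\mu_0,\mu_1)^2$ is the minimal quadratic transport cost, which
is infinite for different masses. Part (iii) is essentially known, cf.\
\cite[Sect.\,8]{LMS18}, and only serves to identify the distances.

\section{Equivalence to the dual formulation}\label{se:dual}

In this section we prove the positive part of Theorem \ref{th:dual}. If
$\int_\Omega(c_1{-}c_0)\notin S$, both sides are infinite, as constant test
functions $\xi\in S^\perp$ show. Otherwise we fix an admissible curve $U_*$ and
put
\[
 \cV=\big\{(c,J,s)\in\mathrm C^\infty_c(\inte Q;E)\ \big|\ \partial_tc+\dv J=s\big\},
 \qquad \cA=(U_*+\cV)\cap\mathrm C(Q;\cU).
\]
All elements of $\cA$ are admissible. We write $z=(t,x)$.

\subsection{The convexified action}

\begin{proposition}\label{pr:convex}
For every operator $\bK$ we have $\inf_{U\in\cA}\int_QG(U)=\sD(c_0,c_1)$.
\end{proposition}

\begin{proof}
Let $\mathfrak m$ be the infimum. By \eqref{eq:weak} it suffices to show
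$\sD(c_0,c_1)\ge\mathfrak m$.

\textbf{Step 1. A multiplier.} The functional $W\mapsto\int_QG(W)$ is convex
and continuous on the open subset $\mathrm C(Q;\cU)$ of $\mathrm C(Q;E)$. We
separate its strict epigraph from $(U_*{+}\cV)\times\{\mathfrak m\}$. The
hyperplane is not vertical because $U_*$ lies in the domain. This gives an
$E$-valued measure $Z$ on $Q$ that annihilates $\cV$ and satisfies
\begin{equation}\label{eq:HB}
 \int_QG(W)\ge\mathfrak m+\langle Z,W-U_*\rangle\quad\text{for all }W\in\mathrm C(Q;\cU).
\end{equation}

\textbf{Step 2. A smooth potential.} Fix $z_0\in\inte Q$. For
$\lambda\in{]0,1[}$ let $\Theta(z)=z_0+\lambda(z{-}z_0)$ and
$Q_\lambda=\Theta(Q)$. Let $\rho$ be an even mollifier supported in $B_\eps$,
where $\eps=\eps(\lambda)$ is so small that
$Q_\lambda+B_{3\eps}\subset\inte Q$. The smooth field
$Z^\lambda=\rho*Z=(q,p,\sigma)$ annihilates all elements of $\cV$ supported in
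the convex open set $O=Q_\lambda+B_\eps$.

Using elements with $s=0$, we find $(q,p)=(\partial_t\psi,\nabla\psi)$ for some
$\psi\in\mathrm C^\infty(O;\R^I)$. Next we use arbitrary $(c,J)$ with columns in
$S$, together with $s=\partial_tc+\dv J$. This shows that $\Pi_S\psi-\sigma$ is
constant, and we normalize $\psi$ by $\Pi_S\psi=\sigma$.

\textbf{Step 3. A bound for $\Phi$.} Let $\chi=\rho*1_{Q_\lambda}$. For
$V\in\mathrm C(Q_\lambda;\cU)$ we insert $W=\rho*(1_{Q_\lambda}V)+(1{-}\chi)U_*$
into \eqref{eq:HB}. Jensen's inequality gives
\[
 \int_{Q_\lambda}\big(Z^\lambda{\cdot}V-G(V)\big)
 \le\langle Z,\chi U_*\rangle-\mathfrak m+\int_Q(1{-}\chi)G(U_*).
\]
The supremum over $V$ may be taken pointwise. Indeed, for finitely many points
$V_1,\dots,V_n\in\cU$, a partition of unity and the convexity of $G$ provide
continuous $V$ for which the integrand is at least
$\max_j(Z^\lambda{\cdot}V_j-G(V_j))$ up to an arbitrarily small uniform error.
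We let $(V_j)$ run through a dense sequence and use monotone convergence.

As $\lambda\to1$, the functions $\chi U_*$ remain bounded, vanish on
$\partial Q$, and converge to $U_*$ at every interior point. With
$\ell=\int_{\inte Q}U_*{\cdot}\mathrm dZ$ and \eqref{eq:Leg} we conclude
\begin{equation}\label{eq:Phibound}
 \int_{Q_\lambda}\Phi(\partial_t\psi,\psi,\nabla\psi)\le\ell-\mathfrak m+o(1).
\end{equation}

\textbf{Step 4. The test function.} Let $\xi=\lambda\,\psi\circ\Theta$. By
\eqref{eq:Phi} we have
$\Phi(\lambda^2q,\lambda\psi,\lambda^2p)\le\lambda^2\Phi(q,\psi,p)$. Hence
$\int_Q\Phi(\partial_t\xi,\xi,\nabla\xi)$ is at most $\lambda^{1-d}$ times the
left-hand side of \eqref{eq:Phibound}. Moreover, \eqref{eq:CE} for
$U_*=(c_*,J_*,s_*)$ gives
\[
 \langle\xi(1),c_1\rangle-\langle\xi(0),c_0\rangle
 =\big\langle Z,\rho*(1_{Q_\lambda}U^\lambda)\big\rangle,\qquad
 U^\lambda=\lambda^{-d-1}(\lambda^2c_*,\lambda^2J_*,\lambda s_*)\circ\Theta^{-1}.
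\]
This tends to $\ell$ by the same dominated convergence argument as in Step 3.
Thus $\sD(c_0,c_1)\ge\ell-(\ell-\mathfrak m)=\mathfrak m$.
\end{proof}

\subsection{Oscillations and concentrations}

Let $\cW$ be the set of all $(c,J,s)\in E$ such that the $I\times(1{+}d)$
matrix $(c\,|\,J)$ has rank at most $d$. For an upper semicontinuous
$f:\cU\to[0,\infty[$ we define
\[
 Rf(U)=\inf\big\{\theta f(U{+}(1{-}\theta)W)+(1{-}\theta)f(U{-}\theta W)\big\},
\]
where the infimum runs over all $\theta\in{]0,1[}$ and $W\in\cW$ for which both
points lie in $\cU$. Then $Rf\le f$, and $Rf$ is again upper semicontinuous.

The decreasing limit $\Ll=\lim_nR^nL$ satisfies $G\le\Ll\le L$ and is convex
along every segment with direction in $\cW$. Since $\cW$ contains a basis of
$E$, the function $\Ll$ is separately convex and hence continuous.

\begin{lemma}\label{le:lam}
For every operator $\bK$ we have
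$\inf_{U\in\cA}\int_QL(U)=\inf_{U\in\cA}\int_Q\Ll(U)$.
\end{lemma}

\begin{proof}
By iteration and monotone convergence it suffices to prove the following. For
upper semicontinuous $f$, $U\in\cA$, and $\delta>0$ there is $\varphi\in\cV$
with $U{+}\varphi\in\cA$ and $\int f(U{+}\varphi)\le\int Rf(U)+2\delta$.

Choose a continuous function $g>Rf(U)$ on $Q$ with
$\int g\le\int Rf(U)+\delta$. For each $\bar z\in\inte Q$ there are $\theta$
and $W\in\cW$ such that
\begin{equation}\label{eq:local}
 \theta f\big(U(z){+}(1{-}\theta)W\big)+(1{-}\theta)f\big(U(z){-}\theta W\big)<g(z)
\end{equation}
holds at $z=\bar z$. By upper semicontinuity it holds on every sufficiently
small closed ball $B$ around $\bar z$, and the segments
$U(z)+[-\theta,1{-}\theta]W$, $z\in B$, stay in a compact subset of $\cU$.

Write $W=(A,\sigma)$ with $A\in\R^{I\times(1+d)}$ and $\sigma\in S$, and choose
a unit vector $\nu$ with $A\nu=0$. Let $\vartheta$ be smooth and $1$-periodic
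with $-\theta\le\vartheta'\le1{-}\theta$, let
$\eta\in\mathrm C_c^\infty(\inte B;[0,1])$, and put
$u=\frac1n\eta(z)\vartheta(n\,\nu{\cdot}z)$. We define $\varphi_n=(c,J,s)$ row
by row through
\[
 (c_i,J_i)=(\nu{\cdot}\nabla_zu)A_i-(A_i{\cdot}\nabla_zu)\nu+\sigma_iu\,\nu,
 \qquad s_i=\sigma_i\,\nu{\cdot}\nabla_zu .
\]
The first two terms together are divergence free in $z$, so $\varphi_n\in\cV$.
Since $A_i{\cdot}\nu=0$, we have
$\varphi_n=\eta\,\vartheta'(n\,\nu{\cdot}z)W+O(1/n)$ uniformly. Therefore
$U{+}\varphi_n\in\cA$ for large $n$. Approximating $f$ from above by continuous
functions and averaging, we get
\[
 \limsup_{n\to\infty}\int_Bf(U{+}\varphi_n)\le
 \int_B\int_0^1f\big(U(z)+\eta(z)\vartheta'(r)W\big)\dd r\dd z .
\]
Now take $\eta=1$ on most of $B$. Take $\vartheta$ to be a slightly smoothed
sawtooth with slopes $1{-}\theta$ and $-\theta$, assumed on fractions $\theta$
and $1{-}\theta$ of the period. By \eqref{eq:local} the right-hand side is then
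smaller than $\int_Bg$.

By Vitali's theorem, finitely many disjoint balls of this kind cover $Q$ up to
a set on which the integral of $f(U)$ is at most $\delta$. The sum of the
corresponding perturbations is the desired $\varphi$.
\end{proof}

Together with Proposition \ref{pr:convex} and \eqref{eq:weak}, the lemma yields
\begin{equation}\label{eq:crit}
 \Ll=G\quad\Longrightarrow\quad\tfrac12\D^2=\sD\ \text{ on densities}.
\end{equation}

Concentrations enter through the following estimate. Let $c,c'\in P$, and put
$\eta_c=\frac12\min\{1,c_1,\dots,c_I\}$ and $\theta=\eta_c/(1{+}|c'|_1)$. Then
\[
 (c,J,s)=\theta\,(c',J/\theta,s/\theta)+(1{-}\theta)(c'',0,0)
 \quad\text{with }c''\in P.
\]
The two points differ by an element of $\cW$ if $J=0$ or $I\le d$. Hence
\begin{equation}\label{eq:conc}
 \Ll(c,J,s)\le\frac{1+|c'|_1}{\eta_c}\,L(c',J,s)\qquad\text{if }J=0\text{ or }I\le d .
\end{equation}

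\begin{proposition}\label{pr:AB}
Each of the conditions {\rm(A)} and {\rm(B)} implies $\Ll=G$.
\end{proposition}

\begin{proof}
\emph{ad} (A). Here $\cW=E$, so $\Ll$ is convex.

\emph{ad} (B). We have $F\subset S$, and \eqref{eq:conc} with $c'=c^n$ gives
$\Ll(c,0,\sigma)=0$ for all $\sigma\in F$. The function
\[
 L_0(c,J,s)=\sup_{p,\ \xi\in F^\perp}\big(p{:}J+\xi{\cdot}s
 -\tfrac12p{:}\bM(c)p-\tfrac12\xi{\cdot}\bH_0(c)\xi\big)
\]
is convex. Since $\bH(c)\xi=\bH_0(c)\xi$ for $\xi\in F^\perp$, we have
$L_0\le L$ and hence $L_0\le G$. The supremum is that of a concave quadratic
function bounded above, so it is attained. A maximizer $\xi$ satisfies
$\sigma:=s-\bH(c)\xi\in F$, and therefore $L_0(c,J,s)=L(c,J,s{-}\sigma)$. Now
\[
 (c,J,s)=(1{-}\theta)\Big(c,\frac J{1-\theta},\frac{s-\sigma}{1-\theta}\Big)
 +\theta\Big(c,0,\frac\sigma\theta\Big).
\]
The two points have the same concentration, so their difference lies in $\cW$.
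This gives $\Ll(c,J,s)\le L(c,J,s{-}\sigma)/(1{-}\theta)$, and $\theta\to0$
shows $\Ll\le L_0\le G$.
\end{proof}

\subsection{Extension to measures}

The next lemma completes the positive part of Theorem \ref{th:dual}.

\begin{lemma}\label{le:ext}
For all $\mu_0,\mu_1\in\cM(\Omega)^I$ there are smooth positive densities
$c_j^\lambda\rightharpoonup\mu_j$ such that
$c_1^\lambda-c_0^\lambda\in\mathrm C^\infty_c(\inte\Omega)$ and
$\sD(c_0^\lambda,c_1^\lambda)\le\sD(\mu_0,\mu_1)$. In particular, if
$\frac12\D^2=\sD$ on densities, then $\frac12\oD^2=\sD$.
\end{lemma}

\begin{proof}
Let $\Theta$ be the dilation of $\R^d$ by $\lambda<1$ about an interior point
of $\Omega$. Let $\rho$ be an even mollifier with
$\Theta(\Omega)+\operatorname{supp}\rho\subset\inte\Omega$, and put
$\mu_j^\lambda=\lambda^d\rho*\Theta_\#\mu_j$. For $\xi\in\mathrm C^1(Q;\R^I)$ let
$\tilde\xi(t)=(\rho*\xi(t))\circ\Theta$, so that
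$\langle\xi(j),\mu_j^\lambda\rangle=\lambda^d\langle\tilde\xi(j),\mu_j\rangle$.
Jensen's inequality and $0\le\Phi(q,\xi,\lambda p)\le\Phi(q,\xi,p)$ give
\[
 \lambda^d\int_Q\Phi(\partial_t\tilde\xi,\tilde\xi,\nabla\tilde\xi)
 \le\int_Q\Phi(\partial_t\xi,\xi,\nabla\xi).
\]
Hence $\sD(\mu_0^\lambda,\mu_1^\lambda)\le\lambda^d\sD(\mu_0,\mu_1)$. Since $\sD$
is convex and $\sD(\one,\one)=0$, the densities
$c_j^\lambda=\lambda\mu_j^\lambda+(1{-}\lambda)\one$ have the required
properties as $\lambda\to1$.
\end{proof}

\section{Optimal transport on the cone}\label{se:cone}

We now prove Theorem \ref{th:cone}. Part (i) is shown in Section \ref{ss:nec}.
Together with Lemma \ref{le:sep} it gives the ``only if'' in part (ii). The
remaining assertions are shown in Section \ref{ss:suff}.

\subsection{Separation of points}

\begin{lemma}\label{le:sep}
Linear growth implies that $\D$ separates points. The converse holds if
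$I\le d$ or if $\bM$ is concave.
\end{lemma}

\begin{proof}
Assume linear growth and let $\phi\in\mathrm C^1(\Omega;\R^I)$. For small
$\kappa>0$ the function
\begin{equation}\label{eq:smalltest}
 \xi=\kappa\phi-\kappa^{3/2}t\one\quad\text{satisfies}\quad
 \Phi(\partial_t\xi,\xi,\nabla\xi)\le C\kappa^2,
\end{equation}
because $\cH(c;\xi,\nabla\xi)\le C\kappa^2(1{+}|c|_1)$. Hence
$\sD(c_0,c_1)\ge\kappa\langle\phi,c_1{-}c_0\rangle-O(\kappa^{3/2})$, which is
positive for suitable $\phi$ and $\kappa$ if $c_0\ne c_1$.

Conversely, suppose that linear growth fails. A concave $\bM\ge0$ always has
linear growth. Taking eigenvectors for the largest eigenvalue, we therefore
find $c^n\in P$ and unit vectors $(J^n,s^n)\to(J_*,s_*)$ with
$(1{+}|c^n|_1)L(c^n,J^n,s^n)\to0$, where $J^n=0$ unless $I\le d$. By
\eqref{eq:conc} and continuity, $\Ll(c,rJ_*,rs_*)=0$ for all $c\in P$ and
$r\in\R$. Choose a small $\eta\in\mathrm C_c^\infty(\inte\Omega)$ with
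$f:=\eta s_*-J_*\nabla\eta\not\equiv0$. The curve
$(\one{+}tf,\eta J_*,\eta s_*)$ is admissible, so Lemma \ref{le:lam} gives
$\D(\one,\one{+}f)=0$.
\end{proof}

\subsection{Necessity of the decoupling condition}\label{ss:nec}

The idea is that the species can be separated on a fine scale at almost no
dynamic cost. Afterwards a transport plan only sees pure species.

\begin{proof}[Proof of Theorem \ref{th:cone}(i)]
Scaling $\gamma$ in \eqref{eq:cone} shows that $\oD^2$ is positively
homogeneous of degree one. We apply $\frac12\oD^2\ge\sD$ to large multiples of
$(a\delta_x,b\delta_y)$ and obtain
\[
 \mathsf c\ge\tfrac12\oD(a\delta_x,b\delta_y)^2\ge\mathsf e(x,a,y,b):=
 \sup\Big\{b{\cdot}\xi(1,y)-a{\cdot}\xi(0,x)\ \Big|\
 \int_Q\Phi(\partial_t\xi,\xi,\nabla\xi)<\infty\Big\}.
\]
The function $\mathsf e$ is nonnegative, lower semicontinuous, and homogeneous
in $(a,b)$. If $\xi$ is defined on $[0,\tau]\times\Omega$ and
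$\Phi(\partial_t\xi,\xi,\nabla\xi)$ is bounded there, then
$\tau\xi(\tau t,x)$ competes in this supremum.

Fix $\phi\in\mathrm C^\infty(\Omega;\R^I)$ and $\eps>0$. Choose smooth functions
$q_i$ with $2\eps\le q_i-h_i(\phi_i,\nabla\phi_i)\le3\eps$. We call
$a\in{[0,\infty[}^I$ \emph{pure} if $\varpi(a):=\min_i\sum_{j\ne i}a_j$
vanishes.

\textbf{Step 1. Pure species.} We claim that for all small $\tau>0$ and all
pure $a,b$,
\begin{equation}\label{eq:pure}
 \mathsf e(x,a,y,b)/\tau\ge b{\cdot}(\phi{-}\tau q)(y)-a{\cdot}\phi(x).
\end{equation}
If $a=a_ie_i$ and $b=b_je_j$ with $i\ne j$, then \eqref{eq:smalltest} for the
constant function $e_j{-}e_i$ gives $\mathsf e\ge\frac\kappa2(a_i{+}b_j)$ with
a fixed $\kappa>0$. This implies \eqref{eq:pure} for small $\tau$.

Now let $a$ and $b$ be multiples of the same $e_i$. By linear growth the
functions $\cH(c;\cdot)/(1{+}|c|_1)$ are equi-Lipschitz on bounded sets. So,
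uniformly for $\zeta$ in a given bounded set, we have
$\cH(c;\zeta)\le(g_i(\zeta){+}\eps)c_i$ whenever $|c|_1$ is large and $c/|c|_1$
is close to $e_i$. For all other $c$ we have
$1+|c|_1\le C(1+\sum_{j\ne i}c_j)$. Hence there is $N$ with
\[
 \cH(c;\zeta)\le(g_i(\zeta){+}\eps)\,c_i+N\Big(1+\sum_{j\ne i}c_j\Big)
 \quad\text{for all }c\in P
\]
and all $\zeta$ within distance $1$ of the values of $P_i(\phi,\nabla\phi)$.
Put $\xi=(\phi_i{-}tq_i)e_i-Nt\sum_{j\ne i}e_j$. For $t\le\tau$ with $\tau$
small we have $g_i(\xi,\nabla\xi)+\eps\le q_i$, and thus
$\Phi(\partial_t\xi,\xi,\nabla\xi)\le N$. This proves \eqref{eq:pure}.

\textbf{Step 2. Nearly pure species.} Fix such a $\tau$ and $\delta>0$. There
is $N'$ such that for all $x,a,y,b$,
\begin{equation}\label{eq:nearly}
 \mathsf e/\tau\ge b{\cdot}(\phi{-}\tau q)(y)-a{\cdot}\phi(x)
 -\delta(|a|_1{+}|b|_1)-N'\big(\varpi(a){+}\varpi(b)\big).
\end{equation}
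Indeed, by homogeneity we may restrict to the compact set $|a|_1+|b|_1=1$. By
\eqref{eq:pure} and lower semicontinuity, the inequality holds with $N'=0$ in a
neighborhood of the pure pairs. Outside this neighborhood
$\varpi(a){+}\varpi(b)$ has a positive lower bound.

Let $\gamma$ compete in \eqref{eq:cone} for densities $c_0',c_1'$. If $i(x)$ is
a Borel choice of the minimizing index for $c_0'(x)$, then
$\int\varpi(a)\dd\gamma\le\int\sum_{j\ne i(x)}a_j\dd\gamma=\int_\Omega\varpi(c_0')$.
The same holds for $b$. Integrating \eqref{eq:nearly}, we find
\begin{equation}\label{eq:int}
 \frac{\D(c_0',c_1')^2}{2\tau}\ge\langle\phi{-}\tau q,c_1'\rangle-\langle\phi,c_0'\rangle
 -\sum_{j=0,1}\int_\Omega\big(\delta|c_j'|_1+N'\varpi(c_j')\big).
\end{equation}

\textbf{Step 3. Separating the species.} For every $c\in\mathrm C(\Omega;P)$
there are $c^n\in\mathrm C(\Omega;P)$ with
\[
 c^n\rightharpoonup c,\qquad\int_\Omega\varpi(c^n)\to0,\qquad\D(c^n,c)\to0 .
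\]
To see this, take a continuous $1$-periodic $\omega:\R\to P$ with mean $\one$
and $\int_0^1\varpi(\omega)\le\eta$, for instance disjoint bumps plus a small
constant. Put $c_i^n(x)=\kappa_{i,n}c_i(x)\omega_i(nx_1)$, where
$\kappa_{i,n}\to1$ makes the total masses agree. Then
$\limsup_n\int\varpi(c^n)\le C\eta$ with $C$ independent of $\omega$. The $c^n$
take values in a fixed compact subset of $P$, and $c^n{-}c\rightharpoonup0$ in
$\mathrm L^r$ for $r>d$. So Bogovskii's operator gives fluxes that tend to zero
uniformly, and linear interpolation yields $\D(c^n,c)\to0$. A diagonal sequence
with $\eta\to0$ proves the claim.

We insert these sequences into \eqref{eq:int}, use the triangle inequality, and
let $n\to\infty$ and then $\delta\to0$. For all small $\tau$ and all
$c_0,c_1\in\mathrm C(\Omega;P)$ we arrive at
\begin{equation}\label{eq:lower}
 \D(c_0,c_1)^2/(2\tau)\ge\langle\phi{-}\tau q,c_1\rangle-\langle\phi,c_0\rangle .
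\end{equation}

\textbf{Step 4. The limit $\tau\to0$.} Let $c\in\mathrm C(\Omega;P)$,
$(J,s)\in\mathrm C_c^\infty(\inte\Omega;\R^{I\times d}\times S)$, and
$f=s-\dv J$. The curve $(c{+}t\tau f,\tau J,\tau s)$ gives
$\frac12\D(c,c{+}\tau f)^2\le\tau^2\big(\int_\Omega L(c,J,s)+o(1)\big)$. With
\eqref{eq:lower} we obtain
\[
 \int_\Omega\big(J{:}\nabla\phi+s{\cdot}\phi-L(c,J,s)\big)\le\int_\Omega q{\cdot}c .
\]
Maximizing over $(J,s)$ and letting $\eps\to0$ gives
\[
 \int_\Omega\cH(c;\phi,\nabla\phi)\le\int_\Omega\sum_ic_i\,h_i(\phi_i,\nabla\phi_i).
\]
Let $c$ equal a given constant on a ball and tend boundedly to $0$ outside it.
Since $\cH\ge0$, the inequality passes to the ball. Shrinking the ball and
taking $\phi$ affine, we obtain \eqref{eq:DC}.
\end{proof}

\subsection{Sufficiency of the decoupling condition}\label{ss:suff}

Assume \eqref{eq:DC}. Then $g_i(\zeta)\le h_i(\zeta_i)$, so the seminorm
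$\sqrt{g_i}$ vanishes on $\{\zeta_i=0\}$. Consequently
$g_i(\zeta)=h_i(\zeta_i)$. If $\Phi(q,\zeta)<\infty$, then
$q_i+g_i(\zeta)\le0$ by \eqref{eq:gi}. Conversely, these inequalities and
\eqref{eq:DC} give $\Phi(q,\zeta)=0$. Thus $\Phi$ vanishes on the set
$\{q_i+h_i(\zeta_i)\le0\text{ for all }i\}$ and is infinite elsewhere. With the
Legendre transforms $h_i^*$ we conclude
\begin{equation}\label{eq:G}
 \sD(\mu_0,\mu_1)=\sum_i\sD_{h_i}(\mu_{0,i},\mu_{1,i}),\qquad
 G(c,J,s)=\sum_ic_i\,h_i^*\Big(\frac{s_i}{c_i},\frac{J_i}{c_i}\Big).
\end{equation}

\begin{lemma}\label{le:std}
Standard diffusion and \eqref{eq:DC} imply $\Ll=G$ for all $I$ and $d$.
Moreover, $S$ is then spanned by some of the vectors $e_i$.
\end{lemma}

\begin{proof}
Here $h_i=\frac12(\alpha_i|p_i|^2+\beta_i\xi_i^2)$ and
$\bH(c)\le\mathrm{diag}(\beta_jc_j)$. Fix $i$ and choose $c^n$ with
$|c^n|_1\to\infty$, $c^n/|c^n|_1\to e_i$, and
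$\bH_{ii}(c^n)/|c^n|_1\to\beta_i$. Since
$\bH_{ij}(c)^2\le\beta_i\beta_jc_ic_j$, we get
$\bH(c^n)e_i/|c^n|_1\to\beta_ie_i$. Hence
$S=\mathrm{span}\{e_i\,|\,\beta_i>0\}$.

Write $f=\Ll$ and $T(c,J)=L(c,J,0)=\sum_j|J_j|^2/(2\alpha_jc_j)$, which is
subadditive and homogeneous. Let $U=(c,J,s)\in\cU$ and
$W=(a,a{\otimes}v,\sigma)$ with $a\in{[0,\infty[}^I$, $v\in\R^d$, and
$\sigma\in S$. The matrix $(a\,|\,a{\otimes}v)$ has rank at most one, so
\begin{equation}\label{eq:split}
 f(U{+}\theta W)\le(1{-}\theta)\,f\Big(c,J,\frac s{1-\theta}\Big)
 +\theta f\big((c,J,0)+W\big).
\end{equation}
First take $W=W'/\theta$, where $W'=(re_j,re_j{\otimes}v,0)$ with $r>0$. Using
$f\le L$ in the last term and letting $\theta\to0$, we obtain
$f(U{+}W')\le f(U)+r|v|^2/(2\alpha_j)$. Adding one species at a time gives
\begin{equation}\label{eq:addT}
 f\big(U+(c',J',0)\big)\le f(U)+T(c',J')\quad\text{for all }(c',J',0)\in\cU.
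\end{equation}

Next take $W_n=(c^n,c^n{\otimes}v,w\,\bH(c^n)e_i)$ with $w\in\R$, and
$\theta_n=r/|c^n|_1$. Then
\[
 \theta_nW_n\to W^i:=(re_i,re_i{\otimes}v,r\beta_iw\,e_i),\qquad
 \theta_nL(W_n)\to r\,h_i^*(\beta_iw,v).
\]
By \eqref{eq:addT} we have $f((c,J,0){+}W_n)\le L(W_n)+T(c,J)$. So
\eqref{eq:split} and the continuity of $f$ yield
$f(U{+}W^i)\le f(U)+r\,h_i^*(\beta_iw,v)$.

Every $U'\in\cU$ is a sum $W^1+\dots+W^I$ of such vectors. Starting from
$U=(\eta\one,0,0)$, where $f=0$, and using \eqref{eq:G}, we obtain
$f(U{+}U')\le G(U')$. The limit $\eta\to0$ gives $f\le G$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:cone}]
\emph{ad} (ii). By Proposition \ref{pr:AB} or Lemma \ref{le:std} we have
$\Ll=G$. Now \eqref{eq:sum} follows from \eqref{eq:crit}, Lemma \ref{le:ext},
and \eqref{eq:G}. Points are separated by Lemma \ref{le:sep}.

The cost $\mathsf c=\sD(a\delta_x,b\delta_y)$ is lower semicontinuous and
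homogeneous in $(a,b)$. For every test function with
$\Phi(\partial_t\xi,\xi,\nabla\xi)=0$ we have
$b{\cdot}\xi(1,y)-a{\cdot}\xi(0,x)\le\mathsf c$. Integration gives
$\sD(\mu_0,\mu_1)\le\int\mathsf c\dd\gamma$ for every competitor $\gamma$.

For the converse we use characteristics, as in \cite[Sect.\,4]{LMS16}. Assume
$\sD(\mu_0,\mu_1)<\infty$ and let $c_0,c_1$ be densities from Lemma
\ref{le:ext}. Since $c_1{-}c_0$ has compact support in $\inte\Omega$, we can
choose a smooth $U_*$ whose flux vanishes near $\partial\Omega$. The same is
then true for every $U=(c,J,s)\in\cA$. For each $i$ and $x\in\Omega$ solve
\[
 \dot X_i=\frac{J_i}{c_i}(t,X_i),\qquad\dot A_i=A_i\,\frac{s_i}{c_i}(t,X_i),
 \qquad X_i(0)=x,\quad A_i(0)=c_i(0,x).
\]
Then $c_i(t)=\int_\Omega A_i(t)\delta_{X_i(t)}\dd x$ as measures. If
$\partial_t\xi_i+h_i(\xi_i,\nabla\xi_i)\le0$, then
\[
 \frac{\mathrm d}{\mathrm dt}\big(A_i\,\xi_i(t,X_i)\big)
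 \le A_i\,h_i^*\Big(\frac{s_i}{c_i},\frac{J_i}{c_i}\Big)(t,X_i).
\]
Let $\gamma$ be the sum over $i$ of the images of the Lebesgue measure under
$x\mapsto(x,A_i(0)e_i,X_i(1),A_i(1)e_i)$. It is a competitor for $(c_0,c_1)$,
and $\int\mathsf c\dd\gamma\le\int_QG(U)$ by \eqref{eq:G}. By Proposition
\ref{pr:convex}, the right-hand side can be made arbitrarily close to
$\sD(c_0,c_1)\le\sD(\mu_0,\mu_1)$.

Finally, by homogeneity we may rescale all these plans onto the compact set
$|a|_1+|b|_1=1$, where their masses are bounded. As $\lambda\to1$ in Lemma
\ref{le:ext}, a weak limit point is a competitor for $(\mu_0,\mu_1)$ of cost at
most $\sD(\mu_0,\mu_1)$.

\emph{ad} (iii). Consider the scalar operator with $\cH=c\,h$, for which
$\sD_h=\frac12\oD^2$ by (ii). By \cite[Sect.\,4]{LMS16}, or the
Benamou--Brenier formula for $\beta=0$, $\frac12\HK^2_{\alpha,\beta}$ is the
infimum of the same action over all measure-valued curves. Testing their
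continuity equation gives $\sD_h\le\frac12\HK_{\alpha,\beta}^2$. On the other
hand, $\HK_{\alpha,\beta}$ is weakly lower semicontinuous and
$\HK_{\alpha,\beta}\le\D$ on densities. So $\HK_{\alpha,\beta}\le\oD$.
\end{proof}

By Lemma \ref{le:std}, a nontrivial reaction that conserves the total mass
excludes \eqref{eq:DC} under standard diffusion. In particular, none of the
operators of \cite{CGN25} with two or more species has a cone representation,
for any graph, any interpolation function, and any cost.

\section{Examples}\label{se:ex}

\subsection{Scalar reaction-diffusion equations}\label{ss:scalar}

Let $\bK(u)\xi=-\dv(m(u)\nabla\xi)+k(u)\xi$ with continuous $m,k>0$ on
$]0,\infty[$. Condition (A) holds in every dimension.

\begin{corollary}
Let $\alpha,\beta>0$. Then $\D=\HK_{\alpha,\beta}$ if and only if
$m(u)\le\alpha u$ and $k(u)\le\beta u$ for all $u>0$, and there is a sequence
$u_n\to\infty$ with $m(u_n)/u_n\to\alpha$ and $k(u_n)/u_n\to\beta$.
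\end{corollary}

\begin{proof}
The conditions say precisely that \eqref{eq:DC} holds with
$h_1=\frac12(\alpha|p|^2+\beta\xi^2)$. So they are sufficient by Theorem
\ref{th:cone}.

Conversely, let $\D=\HK_{\alpha,\beta}$. By \cite{LMS16} this distance is
weakly continuous and has a cone representation. Hence \eqref{eq:DC} holds and
$\sD_{h}=\frac12\HK^2_{\alpha,\beta}$ for $h=h_1$. It remains to note that
$\sD_h$ determines $h$, since for $x\in\inte\Omega$ we have
\[
 \lim_{\tau\to0}\tau^{-2}\,\sD_h\big(\delta_x,(1{+}\tau w)\delta_{x+\tau v}\big)=h^*(w,v).
\]
Here ``$\le$'' follows by differentiating test functions along the curve
$(1{+}t\tau w)\delta_{x+t\tau v}$. For ``$\ge$'' one tests with
$\tau\phi-\tau^2tq$, where $\phi$ is affine and $q>h(\phi,\nabla\phi)$ is
smooth.
\end{proof}

\begin{example}
(i) For $m(u)=u$, the function $\Phi$, and hence $\D$, depends only on the
least concave majorant of $k$. The choice $k(u)=4u^2/(1{+}u)$ gives
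$\HK_{1,4}$.

(ii) If $\limsup_{u\to\infty}k(u)/u=\infty$, then $\Phi(q,\xi,p)=\infty$ for
$\xi\ne0$, and $\D\equiv0$. This applies to $k(u)=(u^b{-}u^a)/\log u$ with
$0\le a<b$ and $b>1$, the mobility attached in \cite[Sect.\,2.3]{LMS16} to the
equation $\dot u=\Delta u-(u^b{-}u^a)$.

(iii) For $m(u)=u(2{+}\sin u)$ and $k(u)=u(2{-}\sin u)$, condition
\eqref{eq:DC} holds with $h_1=\frac12\max\{3|p|^2{+}\xi^2,|p|^2{+}3\xi^2\}$. The
cone formula is valid, but the cone is Finslerian although $\bK$ is linear in
$\xi$.
\end{example}

\subsection{Mass-action kinetics}\label{ss:mass}

Consider finitely many reversible reactions
$\sum_ia^r_iX_i\rightleftharpoons\sum_ib_i^rX_i$ with
$a^r\ne b^r\in\mathbb N_0^I$ and a detailed-balance equilibrium $w\in P$. The
gradient structure of \cite{Mie11} has standard diffusion and
\[
 \bH(c)=\sum_r\kappa_r\,\Lambda\Big(\frac{c^{a^r}}{w^{a^r}},\frac{c^{b^r}}{w^{b^r}}\Big)
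 (a^r{-}b^r)\otimes(a^r{-}b^r),\qquad\Lambda(y,z)=\frac{y-z}{\log y-\log z},
\]
with $\kappa_r>0$. The \emph{order} of a reaction is
$\max\{|a^r|_1,|b^r|_1\}$. Let $F$ be the span of the vectors $a^r{-}b^r$ of
the reactions of order at least two. Let $\Phi_0$ be the function
\eqref{eq:Phi} for the network from which these reactions are deleted.

\begin{corollary}
For all $I$, $d$, and all networks we have $\frac12\D^2=\sD$, where
$\Phi(q,\xi,p)=\Phi_0(q,\xi,p)$ for $\xi\in F^\perp$ and $\Phi(q,\xi,p)=\infty$
otherwise. Moreover:
\begin{itemize}
\item[\rm(i)] $\D$ does not depend on the rate constants of the reactions of
order at least two, and $\D(c_0,c_1)=0$ whenever $c_1{-}c_0$ takes values in
$F$.
\item[\rm(ii)] $\D$ separates points if and only if all reactions have order
one. In this case it has a cone representation only if there is no reaction at
all.
\end{itemize}
\end{corollary}

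\begin{proof}
Since $\Lambda$ is concave, the reactions of order one contribute a concave
matrix $\bH_0$. For every other reaction the coefficient at $c=n\one$ is at
least a multiple of $n^2/\log n$. So (B) holds with $c^n=n\one$, and the same
sequence gives the formula for $\Phi$.

All relevant test functions take values in $F^\perp$, which proves (i). The
first claim in (ii) follows from (i) and Lemma \ref{le:sep}. For a network of
order one we have $h_i(\xi_i,0)=0$, because $\Lambda$ is homogeneous and
vanishes continuously on the axes. Hence \eqref{eq:DC} forces $\bH=0$.
\end{proof}

\begin{example}
The degenerate distances can be explicit. For $2X_1\rightleftharpoons X_2$ the
test functions are $\xi=(\psi,2\psi)$, subject to
$\partial_t\psi+\frac12\max\{\alpha_1,2\alpha_2\}|\nabla\psi|^2\le0$. Hence
\[
 \D(c,c')^2=\frac{\mathsf W(c_1{+}2c_2,\,c_1'{+}2c_2')^2}{\max\{\alpha_1,2\alpha_2\}} .
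\]
For $X_1+X_2\rightleftharpoons X_3$ we have
$\xi=(\psi_1,\psi_2,\psi_1{+}\psi_2)$, subject to
$\partial_t\xi_i+\frac{\alpha_i}2|\nabla\xi_i|^2\le0$ for $i=1,2,3$. If
$1/\alpha_3\ge1/\alpha_1+1/\alpha_2$, the third inequality follows from the
first two by the Cauchy--Schwarz inequality. Then
\[
 \D(c,c')^2=\frac{\mathsf W(c_1{+}c_3,\,c_1'{+}c_3')^2}{\alpha_1}
 +\frac{\mathsf W(c_2{+}c_3,\,c_2'{+}c_3')^2}{\alpha_2}.
\]
\end{example}

\subsection{The dual formula fails for $I>d$}\label{ss:fail}

It remains to prove the last assertion of Theorem \ref{th:dual}. We use the
following case of the two-state theorem \cite[Thm.\,1.2(B)]{DPR18}; see
\cite{GN04} for an earlier version.

\emph{Let $Y\subset\R^{1+d}$ be bounded, open, and connected, and let
$A\in\R^{I\times(1+d)}$ have rank $1{+}d$. Let $(V_n)$ be bounded in
$\mathrm L^1(Y;\R^{I\times(1+d)})$, with divergence-free rows and
$\dist(V_n,\{0,A\})\to0$ in $\mathrm L^1(Y)$. Then a subsequence converges in
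$\mathrm L^1(Y)$ to $0$ or to $A$.}

\smallskip
Let $I>d$. We take standard diffusion with $\alpha_i=1$ and
\[
 \bH(c)=k(c)\,\mathrm{Id},\qquad k(c)=\frac{\bar c}{1+|c-\one|^2},\qquad
 \bar c=\frac{|c|_1}{I}.
\]
Then $k$ is bounded, $k(\one)=1$, and for every $\delta>0$ there is $C_\delta$
with
\begin{equation}\label{eq:wells}
 \dist(c,\{0,\one\})\le\delta+C_\delta\big(\bar c-k(c)\big).
\end{equation}
Since $I>d$, we can choose $\phi\in\mathrm C^\infty_c(\inte\Omega;\R^I)$ and a
closed ball $B\subset\inte\Omega$ on which $\phi\ne0$ and
$A(x)=(\one\,|\,\nabla\phi(x))$ has rank $1{+}d$. Put
\[
 c_0=\tfrac12\one,\qquad c_\tau=c_0+\tfrac\tau2(\phi-\Delta\phi),\qquad
 \mathfrak a=\tfrac14\int_\Omega\big(|\nabla\phi|^2+|\phi|^2\big).
\]

\begin{proposition}
For all sufficiently small $\tau>0$ we have
$\frac12\D(c_0,c_\tau)^2>\sD(c_0,c_\tau)$.
\end{proposition}

\begin{proof}
\textbf{Step 1. The dual value.} We have $G(\eta\one,0,0)=0$ for all $\eta>0$.
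So convexity and continuity give
$G(\frac12\one,\frac12\nabla\phi,\frac12\phi)\le\frac12L(\one,\nabla\phi,\phi)$.
Applying \eqref{eq:weak} to the linear interpolation with flux
$\frac\tau2\nabla\phi$ and source $\frac\tau2\phi$, we obtain
$\sD(c_0,c_\tau)\le\tau^2(\mathfrak a+o(1))$.

\textbf{Step 2. The excess.} Suppose that $\frac12\D^2=\sD$ at $(c_0,c_\tau)$
along a sequence $\tau\to0$. After rescaling time, there are curves $(c,J,s)$
on $Q_\tau=[0,\tau]\times\Omega$ from $c_0$ to $c_\tau$ with
$\int_{Q_\tau}L\le\tau(\mathfrak a+o(1))$. Since $k$ is bounded, the
Cauchy--Schwarz inequality gives $\int_{Q_\tau}|s|=O(\tau)$. So the masses are
bounded, and $\int_{Q_\tau}|J|=O(\tau)$ as well.

With $q_i=\frac12|\nabla\phi_i|^2+\frac1{2I}|\phi|^2$ we define
\[
 X:=L(c,J,s)-J{:}\nabla\phi-s{\cdot}\phi+q{\cdot}c
 =\sum_i\frac{|J_i{-}c_i\nabla\phi_i|^2}{2c_i}+\frac{|s{-}k\phi|^2}{2k}
 +\frac{\bar c-k}2|\phi|^2\ge0 .
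\]
The continuity equation gives
$\int_{Q_\tau}(J{:}\nabla\phi+s{\cdot}\phi)=\langle\phi,c_\tau{-}c_0\rangle=2\mathfrak a\tau$.
It also gives $\langle q,c(t)\rangle=\langle q,c_0\rangle+O(\tau)=\mathfrak a+O(\tau)$,
uniformly in $t$. Hence $\int_{Q_\tau}X=o(\tau)$.

\textbf{Step 3. Blow-up.} The ball $B$ contains at least a constant times
$\tau^{-d}$ disjoint balls of radius $\tau$. So for one of them, with center
$x_\tau$, the mean value of $X$ over $[0,\tau]\times B_\tau(x_\tau)$ tends to
$0$. We may assume $x_\tau\to x_*\in B$. On $Y={]0,1[}\times B_1(0)$ define
$(\hat c,\hat J,\hat s)(t,y)=(c,J,s)(\tau t,x_\tau{+}\tau y)$, so that
$\partial_t\hat c+\dv\hat J=\tau\hat s$.

The third term of $X$ and \eqref{eq:wells} show
$\dist(\hat c,\{0,\one\})\to0$ in $\mathrm L^1(Y)$. The first term then shows
$\hat J_i-\hat c_i\nabla\phi_i(x_*)\to0$ in $\mathrm L^1(Y)$. The second term
shows that $\hat s$ is bounded in $\mathrm L^1(Y)$. Therefore
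\[
 V_\tau=(V_\tau^c\,|\,V_\tau^J):=\Big(\hat c-\tau\int_0^t\hat s\dd t'\ \Big|\ \hat J\Big)
\]
is divergence free and $\dist(V_\tau,\{0,A(x_*)\})\to0$ in $\mathrm L^1(Y)$. By
the two-state theorem, a subsequence converges in $\mathrm L^1(Y)$ to a
constant matrix whose first column is $0$ or $\one$.

On the other hand, $V_\tau^c=\frac12\one$ at $t=0$. For
$\eta\in\mathrm C_c^\infty(B_1(0))$ with $\int\eta=1$ this gives
\[
 \int_Y\big(\eta\,V_\tau^c-(1{-}t)V_\tau^J\nabla\eta\big)=\tfrac12\one .
\]
Since $\int\nabla\eta=0$, the first column of the limit must be $\frac12\one$.
This is a contradiction.
\end{proof}

\end{document}
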